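\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmm}{Main Theorem}

\def\R{\mathbb{R}} \def\Z{\mathbb{Z}}
\def\Bc{\mathcal{B}} \def\Cc{\mathcal{C}} \def\Dc{\mathcal{D}}
\def\Fc{\mathcal{F}} \def\Kc{\mathcal{K}} \def\Lc{\mathcal{L}}
\def\Nc{\mathcal{N}} \def\Oc{\mathcal{O}} \def\Pc{\mathcal{P}}
\def\Rc{\mathcal{R}} \def\Uc{\mathcal{U}} \def\Wc{\mathcal{W}}
\def\cu{\mathcal{CU}} \def\imp{\mathrm{Imp}} \def\rot{\mathrm{Rot}}
\def\la{\lambda} \def\ta{\theta} \def\Ta{\Theta} \def\om{\omega}
\def\al{\alpha} \def\eps{\varepsilon} \def\si{\sigma}
\def\le{\leqslant} \def\ge{\geqslant} \def\sm{\setminus}

\begin{document}
\title[The main cubioid in neutral slices]{The main cubioid in neutral slices\\ of cubic polynomials}
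\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F46; Secondary 37F20, 37F50}
\keywords{Complex dynamics; cubic polynomial; main cubioid; rotation set}

\begin{abstract}
We study slices of cubic polynomials with an irrationally neutral fixed point. In such a slice, the main cubioid is conjectured to coincide with the closure of the principal hyperbolic domain; the difference is known to be a union of queer components. We assign a single external angle to each component of the difference and prove that this angle has the same rotation number as the fixed point. Thus, for every Siegel or Cremer multiplier, the conjecture holds away from a set of angles of Hausdorff dimension zero.
\end{abstract}

\maketitle

\section{Introduction}

Consider the family $\Fc$ of cubic polynomials
$$f_{\la,b}(z)=\la z+bz^2+z^3 .$$
Fixing $\la$ gives the \emph{slice} $\Fc_\la$, which we identify with the $b$-plane. Write $\Cc_\la$ for the set of $f\in\Fc_\la$ with connected Julia set. The \emph{principal hyperbolic domain} consists of those $f_{\la,b}$ with $|\la|<1$ whose critical points both lie in the immediate basin of $0$. Let $\Pc$ be its closure, and set $\Pc_\la=\Pc\cap\Fc_\la$.

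For $|\la|\le1$, $\la\ne1$, the slice $\cu_\la$ of the \emph{main cubioid} is the set of $f\in\Cc_\la$ that have no repelling periodic cutpoints and whose non-repelling periodic points other than $0$ have multiplier $1$. Blokh, Oversteegen, Ptacek and Timorin \cite{bopt14} proved that $\Pc_\la\subset\cu_\la$ and conjectured equality.

Let $\si_3$ be the tripling map of $\R/\Z$. Denote by $Q$ the set of angles $\ta$ such that the $\si_3$-orbit of $3\ta$ avoids the open arc $(\ta+\frac13,\ta+\frac23)$. This Cantor set is the set of vertices of the Principal Quadratic Parameter Gap of \cite{bopt16,slices}; its complementary arcs are called \emph{holes}. The \emph{parameter rays} $\Rc_\la(\ta)$ and the \emph{dynamic rays} $R_f(\al)$ are recalled in Section~\ref{s:detail}. Our starting point is the following result of Blokh, Oversteegen and Timorin.

\begin{thm}[\cite{slices}, Main Theorem and Theorem B]\label{t:slices}
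Suppose that $|\la|\le1$ and $\la$ is not a root of unity. For each hole $H=(\ta_1,\ta_2)$, the rays $\Rc_\la(\ta_1)$, $\Rc_\la(\ta_2)$ land together and bound an open \emph{wake} $\Wc_\la(H)$ containing the rays with arguments in $H$. The set $\Cc_\la$ is the disjoint union of $\cu_\la$ and the \emph{limbs} $\Cc_\la\cap\Wc_\la(H)$.

The rays $R_f(\ta_1+\frac13)$, $R_f(\ta_2+\frac23)$ land at a common repelling periodic point if and only if $f\in\Wc_\la(H)$. For the holes $(\frac16,\frac13)$ and $(\frac23,\frac56)$, which give the same pair of rays, the wake is to be replaced here by the union of the two wakes.
\end{thm}

The same authors later came closer to the conjecture.

\begin{thm}[\cite{moduli}]\label{t:hull}
The set $\cu_\la$ is the union of $\Pc_\la$ and all bounded components of $\Fc_\la\sm\Pc_\la$.
\end{thm}

Call these bounded components \emph{lakes}. The conjecture says that there are none. A lake would be a queer component, that is, its polynomials would carry invariant line fields on their Julia sets \cite{bopt18,bcot}. There are no lakes if $|\la|<1$, since $\Pc_\la$ is then a closed Jordan disk \cite{roesch,pt}. The conjecture has also been verified in parabolic slices by Zhang \cite{zhang} and in Siegel slices of bounded type by Yang and Zhang \cite{yz}. For the other neutral slices, we know of no earlier restriction on the combinatorics of a lake.

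Two definitions are needed to state our result. The \emph{impression} $\imp(\ta)$ is the set of polynomials with connected Julia set that are limits of sequences $f_n\in\Rc_{\la_n}(\ta_n)$ with $|\la_n|<1$ and $\ta_n\to\ta$. It contains the usual impression of $\Rc_\la(\ta)$ for every $\la$ with $|\la|\le1$.

For an irrational $\rho$, let $\rot(\rho)$ be the set of angles $\al$ such that $\al,3\al,9\al,\dots$ are distinct and have the same cyclic order as $0,\rho,2\rho,\dots$. Say that $\ta$ is \emph{$\rho$-rotational} if $\ta+\frac13\in\rot(\rho)$. The $\rho$-rotational angles form a compact set of Hausdorff dimension zero, whereas $Q$ has dimension at least $\log2/\log3$ (Lemmas \ref{l:rot} and \ref{l:Theta}).

\begin{thmm}
Let $\la=e^{2\pi i\rho}$, where $\rho$ is any irrational number. For every lake $\Uc\subset\Fc_\la$, there is an angle $\ta$ with the following properties.
\begin{enumerate}
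\item The lake $\Uc$ lies in $\imp(\ta)$ and meets no other impression.
\item The angle $\ta$ belongs to $Q$ and is $\rho$-rotational.
\end{enumerate}
In particular, $\cu_\la\cap\imp(\ta)=\Pc_\la\cap\imp(\ta)$ whenever $\ta$ is not $\rho$-rotational. Outside the impressions of $\rho$-rotational angles, $\Cc_\la$ is the disjoint union of $\Pc_\la$ and the limbs.
\end{thmm}

Thus, away from rotational angles, the cubioid in Theorem~\ref{t:slices} can be replaced with $\Pc_\la$. No arithmetic condition is imposed on $\rho$, and the proof uses neither a priori bounds nor the absence of line fields. We do not prove the full conjecture: lakes with rotational angles are not ruled out. They are discussed in Section~\ref{s:rest}.

\section{Detailed statement of the main results}\label{s:detail}

The Main Theorem is split below into Theorems A, B and C. From now on, $\rho$ is a fixed irrational number and $\la_0=e^{2\pi i\rho}$.

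\subsection{Rays and wakes}
Let $\phi_f$ be the B\"ottcher coordinate of $f$, and let $G_f$ be the Green function, scaled so that $G_f=\frac1{2\pi}\log|\phi_f|$ near infinity. We call $G_f(z)$ the \emph{potential} of $z$. It is continuous in $(f,z)$, and the maximal potential of a critical point is a proper function on $\Fc$ \cite{brhu}. The ray $R_f(\al)$ is the gradient line of $G_f$ with argument $\al$ at infinity. It is \emph{smooth} if it never crashes into a (pre)critical point. An \emph{external ray} is a smooth ray or a one-sided limit of smooth rays.

Suppose that $|\la|\le1$ and $f\in\Fc_\la\sm\Cc_\la$; call such $f$ \emph{escaping}. Exactly one critical point $\om_2$ escapes. The other one, $\om_1$, lies together with $0$ in an invariant continuum $K^*$, a quadratic-like filled Julia set. Let $\om_2^*\ne\om_2$ be the other preimage of $f(\om_2)$, and write
$$\Phi_\la(f)=\phi_f(\om_2^*)=\exp\bigl(2\pi(t+i\ta)\bigr).$$
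We call $\ta$ and $t$ the \emph{angle} and the \emph{potential} of $f$. The map $\Phi_\la$ is a conformal isomorphism of $\Fc_\la\sm\Cc_\la$ onto the exterior of the unit disk, and it depends analytically on $\la$ (see \cite{buhe,slices}). The ray $\Rc_\la(\ta)$ consists of the polynomials of angle $\ta$.

We use two more known facts.

\begin{lem}[\cite{gm}, Lemma B.1]\label{l:stab}
If a smooth periodic ray of $f$ lands at a repelling periodic point, then, for all nearby polynomials, the ray with the same argument is smooth and lands at the continuation of this point.
\end{lem}

\begin{thm}[Levin--Przytycki \cite{lp}]\label{t:lp}
The arguments of the external rays landing at a repelling fixed point of a polynomial form a nonempty closed rotation set. It is either finite, or a minimal Cantor set containing the argument of a ray through an escaping critical point.
\end{thm}

\begin{lem}\label{l:open}
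For every hole $H$, the set $\Wc(H)=\bigcup_{|\la|<1}\Wc_\la(H)$ is open in $\Fc$.
\end{lem}

\begin{proof}
Join a point of $\Wc_\la(H)$, by a path in this wake, to an escaping polynomial with angle in $H$. Perturb the path into a nearby slice. By Lemma~\ref{l:stab}, the two rays of Theorem~\ref{t:slices} still land at a common repelling point along the path, and the path still ends at an angle in $H$. Hence it stays in the wake of $H$.
\end{proof}

\subsection{Rotation sets}
Write $d(\al)$ for the distance from $\al$ to $\rot(\rho)$. The next lemma is standard (cf.\ \cite{zakeri}).

\begin{lem}\label{l:rot}
The set $\rot(\rho)$ is compact, contains no rational angles, and has Hausdorff dimension zero. If $A_n$ are $\si_3$-cycles with rotation numbers tending to $\rho$, then $\max_{A_n}d\to0$.
\end{lem}

\begin{proof}
Suppose that $\si_3$ preserves the cyclic order on an orbit. An arc of length $\ell$ between two points of the orbit corresponds to an image arc whose length is at most $1$ and congruent to $3\ell$, hence is at most $3\ell$. So $\si_3$ extends from the orbit to a monotone $3$-Lipschitz circle map of degree one. Such maps form a compact family, on which the rotation number is continuous. If the rotation number is $\rho$, then all orbits are ordered as under the rotation by $\rho$. This gives compactness and the last claim.

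Rational angles have finite orbits. Finally, the first $n$ ternary digits of $\al\in\rot(\rho)$ are determined by the positions of $0,\frac13,\frac23$ among the first $n$ points of the orbit. Hence $O(n^3)$ arcs of length $3^{-n}$ cover $\rot(\rho)$.
\end{proof}

\subsection{Main results}
Let $q_n$ be the denominators of the convergents of $\rho$, and set
$$\eps_n=q_n^{-6},\qquad L_n=\lfloor q_n/5\rfloor .$$
Theorem A says that a polynomial close to an interior point of $\Cc_{\la_0}$ can escape only after imitating the rotation for a long time.

\begin{thmA}
Let $\Kc$ be a compact subset of the interior of $\Cc_{\la_0}$, and let $\delta>0$. The following holds for all large $n$. Suppose that $|\la|<1$, $|\la-\la_0|\le\eps_n$, $b\in\Kc$, and that $f_{\la,b}$ is escaping with angle $\ta$ and potential $t$. If $d(\ta+\frac13)\ge\delta$, then there is $j\ge1$ such that
$$3^{j+L_n}t\le1\qquad\text{and}\qquad d(3^i\ta)<\delta\ \text{ for }\ j\le i\le j+L_n .$$
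\end{thmA}

For a lake $\Uc\subset\Fc_{\la_0}$, let $A(\Uc)$ be the set of angles whose impressions meet $\Uc$.

\begin{thmB}
Every point of a lake $\Uc$ belongs to some impression. The set $A(\Uc)$ is a single point of $Q$ or lies in the closure of a single hole.
\end{thmB}

\begin{thmC}
The set $A(\Uc)$ consists of one $\rho$-rotational angle from $Q$.
\end{thmC}

The Main Theorem follows from Theorems B and C together with Theorems \ref{t:slices} and \ref{t:hull}. Theorem C is proved by comparing two rates. If the angle of a lake is not rotational, then Theorem A yields about $q_n$ disjoint families of crosscuts, each of definite modulus, between a fixed value of $\la$ and the $\eps_n$-neighborhood of $\la_0$. The $\la$-disk has room for only $O(\log q_n)$ such families.

\section{Proof of Theorem A}

We follow the curves $\Phi_\la=\mathrm{const}$, which describe the motion of the slices with $\la$ (cf.\ \cite{buhe}), and show that they continue across the circle $|\la|=1$.

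\subsection{An inequality for the multiplier}
The next lemma is a weak form of the Pommerenke--Levin--Yoccoz inequality \cite{hub}. Versions of that inequality for disconnected Julia sets are known (see \cite{levin}). We need one whose constant does not depend on how close the rays come to the critical points.

\begin{lem}\label{l:ply}
For every $T\ge1$ there is $C$ with the following property. Let $g\in\Fc_\la$, $|\la|>1$, have critical potentials at most $T-1$. If a cycle of smooth rays of rotation number $p/q$ lands at $0$, then, for some value of the logarithm,
$$|\log\la-2\pi ip/q|\le C\sqrt{\log|\la|}.$$
\end{lem}

\begin{proof}
Take a point $z$ of small potential $s$ on a ray $R$ of the cycle, and choose $k$ with $T\le3^ks<3T$. For $r=1,2,3$, let $D_r$ be the disk of radius $r/10$ around $g^{\circ k}(z)$ in the coordinate $\frac1{2\pi}\log\phi_g$. Let $V_r\ni z$ be its pullback under $g^{\circ k}$; it is a topological disk.

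The potential varies on $D_3$ by a factor less than $3$, so the iterated images of $V_3$ are pairwise disjoint. Therefore $g^{\circ k}:V_3\to D_3$ has degree at most $4$. It follows that the hyperbolic diameters of $V_1$ in $V_2$ and of $V_2$ in $V_3$ are bounded by an absolute constant. Since $0\notin V_3$, Koebe's theorem shows that $V_2$ lies in a linearization disk at $0$ when $z$ is close to $0$.

Let $u$ be a branch on $V_2$ of the logarithm of the linearizing coordinate. No two points of $V_2$ lie on one orbit. Hence $u(V_2)$ projects injectively to the torus $\mathbb C/(2\pi i\Z+\Z\log\la)$, whose area is $2\pi\log|\la|$. By Koebe's theorem again, $u(V_1)$ has diameter $O(\sqrt{\log|\la|})$.

The set $V_1$ contains the arc of $R$ between the potentials $s$ and $(1+\frac1{30T})s$. So the arc of $R$ from $z$ to $g^{\circ q}(z)$ is covered by $O(Tq)$ arcs of this kind. As in the proof of the Yoccoz inequality, the increment of $u$ along this arc is $q\log\la-2\pi ip$ for a suitable value of $\log\la$. Dividing by $q$ gives the claim.
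\end{proof}

\subsection{Sectors}
Suppose that a cycle of $q\ge2$ smooth rays of $g\in\Fc$ lands at $0$, and that neither these rays nor $0$ contain critical values. The rays cut the plane into sectors $S_j$, $j\in\Z/q\Z$, numbered so that $g$ takes $S_j$ into $S_{j+1}$ near $0$. Let $|S_j|$ be the length of the arc of arguments of $S_j$. Let $\Pi_j\subset S_j$ be the component of $g^{-1}(S_{j+1})$ that agrees with $S_j$ near $0$. The following facts go back to \cite{gm}.

\begin{lem}\label{l:sect}
\begin{enumerate}
\item If $\Pi_j$ has no critical points, then $\Pi_j=S_j$ and $|S_{j+1}|=3|S_j|$. Hence, if $S_j$ contains a critical point, then $S_{j+1}$ contains a critical value.
\item If $g$ has degree two on $\Pi_j$, then $\Pi_j$ is a strip. Each of its two ends has angular width $|S_{j+1}|/3$ and is bordered by a boundary ray of $S_j$.
\item Let $V\ni0$ be a component of $\{G_g<s\}$, where $3s$ exceeds both critical potentials. Suppose that $V$ contains exactly one critical point $\om$, which is simple and lies in $S_0$. Then $g(\om)\in S_1$, and $g(S_j\cap V)\subset S_{j+1}$ for $j\ne0$.
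\end{enumerate}
\end{lem}

\begin{proof}
The preimage of $\partial S_{j+1}$ consists of three disjoint lines, one of which is $\partial S_j$. The disk $\Pi_j$ is bounded by as many of them as the degree of $g$ on $\Pi_j$. This gives (1) and (2).

For (3), note that each ray of the cycle meets both $V$ and the disk $g(V)=\{G_g<3s\}$ in a single arc. So the argument for (1) applies to the degree two map $g:V\to g(V)$.
\end{proof}

\subsection{Continuation across the unit circle}

\begin{proof}[Proof of Theorem A]
Suppose that there are counterexamples $f_{\la,b}$ for infinitely many $n$. We consider only these $n$ and omit the index. We have $t\to0$, since $\Kc\subset\Cc_{\la_0}$. Fix $B$ such that every polynomial with multiplier in the closed unit disk and critical potentials at most $2$ has $|b|<B$.

\smallskip\noindent\emph{Step 1: a convenient angle.}
The cycle $Z=\{\frac1{20},\frac3{20},\frac9{20},\frac7{20}\}$ is not a rotation cycle. Fix $c\in(0,\delta/4)$, $c<1$, such that $4Bc$ is less than the distance from $\Kc$ to $\partial\Cc_{\la_0}$. Choose $N$ with $3^{-N}\le ct<3^{1-N}$, and an angle $\ta'$ with $3^N\ta'\in Z$ and $|\ta'-\ta|\le3^{-N}$.

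Let $f_{\la,b'}$ have angle $\ta'$ and potential $t$. The function $w\mapsto\Phi_\la^{-1}(e^{2\pi w})$ is bounded by $B$ on the disk of radius $t$ around $t+i\ta$. By the Schwarz lemma, $|b'-b|\le2Bc$. So $b'$ stays in a fixed compact subset of the interior of $\Cc_{\la_0}$.

\smallskip\noindent\emph{Step 2: an analytic curve.}
Let $\Oc$ be the open set of $g\in\Fc$ for which $R_g(\ta')$ reaches a point $z_g$ of potential $t$ without meeting (pre)critical points, $z_g$ included. The point $z_g$ depends holomorphically on $g$. Let $\Lc\subset\Oc$ be the set of $g$ such that $g(z_g)$ is a critical value. It is the zero set of the discriminant of the quadratic polynomial $(g(z)-g(z_g))/(z-z_g)$. For $g\in\Lc$, denote by $\om$ the critical point with $g(\om)=g(z_g)$. Every slice with multiplier in the closed unit disk meets $\Lc$ in exactly one point, namely the polynomial of angle $\ta'$ and potential $t$.

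Let $\Bc\subset\Fc$ be the product of the $\la$-disk of radius $q_n^{-5}$ around $\la_0$ and the disk $|b|<B+1$. We claim that, for large $n$,
\begin{itemize}
\item[(a)] the set $\Lc\cap\Bc$ is closed in $\Bc$;
\item[(b)] it has no points with $|b|>B$.
\end{itemize}
Assume this for the moment. Then $\Lc\cap\Bc$ is an analytic curve that projects properly to the $\la$-disk. The projection has degree one, since this is so over the unit disk. Hence the curve is the graph of a holomorphic function $\beta$ with $|\beta|\le B$, and
$$|\beta(\la_0)-b'|=|\beta(\la_0)-\beta(\la)|\le2B\eps_nq_n^5\to0 .$$
Thus $\beta(\la_0)\in\Cc_{\la_0}$ for large $n$. This is absurd, because $f_{\la_0,\beta(\la_0)}$ is escaping. It remains to prove (a) and (b).

\smallskip\noindent\emph{Step 3: an obstruction.}
Assuming that (a) or (b) fails, we find $g\in\Bc$ such that
\begin{itemize}
\item[$(*)$] every critical point of $g$ escapes, and its high iterates have B\"ottcher arguments in $Z$.
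\end{itemize}
Say that a point is \emph{tied} to an angle $\al$ if it lies in a connected set that contains the part of $R_g(\al)$ near infinity and is mapped by some $g^{\circ i}$ into the part of $R_g(3^i\al)$ above the critical potentials.

Suppose that (a) fails. Then some $g\in\Bc\sm\Oc$ is a limit of polynomials $g_k\in\Lc$. We may assume that the points $\om(g_k)$ converge to a critical point $\om$ of $g$, of potential $t$. Taking a Hausdorff limit of arcs of the rays $R_{g_k}(3\ta')$, we see that $g(\om)$ is tied to $3\ta'$.

The ray $R_g(\ta')$ crashes at a point $y$ of potential at least $t$, and some $g^{\circ i}(y)=\om'$ is critical. Then $g(\om')$ is tied to $3^{i+1}\ta'$. If $\om'=\om$, then comparing potentials gives $y=\om$. In this case $z_{g_k}\to\om$, so $\om$ is a double critical point. Thus, in all cases, \emph{every critical value of $g$ is tied to some $3^j\ta'$ with $j\ge1$}. In particular, $(*)$ holds.

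Suppose that (b) fails at $g\in\Lc\cap\Bc$. Along a subsequence of values of $n$, the polynomials $g$ converge to an escaping polynomial of $\Fc_{\la_0}$. As $t\to0$, the points $\om$ converge to its non-escaping critical point $\om_1$. So the other critical point $\om'$ of $g$ escapes, with potential greater than $1$.

The B\"ottcher coordinate of a high iterate of $\om'$ is non-constant on each local branch of $\Lc$. Indeed, prescribing the B\"ottcher coordinates of high iterates of both critical points defines a compact analytic set, hence a finite set. Moving $g$ slightly in $\Lc$, we obtain $(*)$.

Fix $m$ with $3^{-m}<\delta/4$, and let $V$ be the component of $\{G_g<G_g(\om')\}$ containing $0$. For large $n$, it contains a fixed neighborhood of the set $K^*$ of the limit polynomial. Therefore
\begin{equation}\label{e:V}
\om,\ g(\om),\ \dots,\ g^{\circ m}(\om)\in V .
\end{equation}

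\smallskip\noindent\emph{Step 4: a long cycle of rays.}
By $(*)$, the point $0$ is repelling, and every external ray through a (pre)critical point has an argument that is eventually mapped into $Z$. A minimal Cantor set contains no rational angles. Hence, by Theorem~\ref{t:lp}, a cycle of external rays with some rotation number $p/q$ lands at $0$. Its arguments are not in $Z$. So its rays are smooth and contain no critical values. Moreover, a point tied to $3^j\ta'$ lies in the sector whose arc of arguments contains $3^j\ta'$.

The critical potentials are bounded on $\Bc$, uniformly in $n$. Lemma~\ref{l:ply} shows that the distance from $p/q$ to $\rho$ in $\R/\Z$ is $O(q_n^{-5/2})$. Fractions with denominator less than $q_n$ are at distance at least $1/(2q_n^2)$ from $\rho$. Therefore $q\ge q_n$ for large $n$. By Lemma~\ref{l:rot}, the function $d$ tends to $0$ uniformly on the arguments of the cycle.

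\smallskip\noindent\emph{Step 5: a narrow sector.}
We claim that some $3^j\ta'$, $j\ge1$, lies in the arc of a sector of width at most $3^{1-q/2}$.

Suppose that (a) fails. At most two sectors contain critical points. So one of them is followed by at least $q/2-1$ sectors without critical points. By Lemma~\ref{l:sect}(1), the first of these has width at most $3^{1-q/2}$ and contains a critical value. This value is tied to some $3^j\ta'$, as required.

Suppose that (b) fails. Now $g^{\circ j}(\om)$ is tied to $3^j\ta'$ for every $j\ge1$. Number the sectors so that $\om\in S_0$; then $g(\om)\in S_1$ by Lemma~\ref{l:sect}(3). Let $k\in[1,q]$ be the least index such that $S_k$ contains a critical point. Then $|S_1|\le3^{1-k}$, and we are done if $k\ge q/2$. Otherwise $\om'\in S_k\ne S_0$.

If $k\le m$, then $g^{\circ(k+1)}(\om)\in S_{k+1}$ by \eqref{e:V} and Lemma~\ref{l:sect}(3). Since $|S_{k+1}|\le3^{k+1-q}$, we are done again.

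Finally, let $k>m$. The map $g$ has degree two on $\Pi_0$, and $\om\in\Pi_0$. So $z_g$, and with it the argument $\ta'$, belongs to the other component of $g^{-1}(S_1)$. The ends of $\Pi_0$ therefore contain $\ta'+\frac13$ and $\ta'+\frac23$. By Lemma~\ref{l:sect}(2), the angle $\ta'+\frac13$ is within $3^{-m}$ of the cycle. For large $n$ this contradicts $d(\ta+\frac13)\ge\delta$. The claim is proved.

\smallskip\noindent\emph{Step 6: conclusion.}
Set $L'=\lfloor q_n/4\rfloor$. For $j\le i\le j+L'$, the angle $3^i\ta'$ is within $3^{1-q_n/4}$ of the cycle, so $d(3^i\ta')\to0$ uniformly in $i$. Since $d>0$ on $Z$ and $3^i\ta'\in Z$ for $i\ge N$, we have $j+L'<N$. Hence, for large $n$,
$$3^{j+L_n}t\le(3/c)\,3^{L_n-L'}\le1 .$$
For $j\le i\le j+L_n$ we then get $3^i|\ta-\ta'|\le c$, and so $d(3^i\ta)<\delta$. Thus $f_{\la,b}$ is not a counterexample. This contradiction proves (a) and (b).
\end{proof}

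\section{Proof of Theorem B}

\subsection{A binary coordinate on $Q$}
Collapsing the edges of a quadratic invariant gap semiconjugates tripling to doubling \cite{bopt16}. We need explicit formulas for the inverse operation. For $x,y\in\R$, set
$$\eta_x(y)=\sum_{k\ge0}\frac{\lceil2^ky-x\rceil}{3^{k+1}},\qquad \Ta(x)=\eta_x(x)-\frac13 .$$
The function $\eta_x$ is non-decreasing and jumps by at least $\frac13$ immediately to the right of $x$. It satisfies $\eta_x(y+1)=\eta_x(y)+1$ and $3\eta_x(y)\equiv\eta_x(2y)\pmod1$. In particular,
\begin{equation}\label{e:orb}
3^i\Ta(x)\equiv\eta_x(2^ix)\pmod1\qquad(i\ge1).
\end{equation}
Say that $x$ is \emph{periodic} if $(2^k-1)x\in\Z$ for some $k\ge1$; the least such $k$ is its period.

\begin{lem}\label{l:Theta}
The function $\Ta$ is strictly increasing and left continuous, and $\Ta(x+2)=\Ta(x)+1$. Its jumps occur at the periodic points, and the intervals $(\Ta(x),\Ta(x+0))$ project exactly onto the holes of $Q$. For $x<x'$ and $n\ge0$, the following holds.
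\begin{enumerate}
\item If $x'-x\ge2^{-n}$, then $\Ta(x')-\Ta(x)\ge3^{-n-2}$.
\item If $x'-x\le2^{-n}$ and $[x,x']$ has no points of period at most $n$, then $\Ta(x')-\Ta(x)\le3^{-n}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\Ta(x')-\Ta(x)=\sum_{k\ge1}3^{-k-1}N_k$, where $N_k$ counts the points $\xi\in[x,x')$ with $(2^k-1)\xi\in\Z$. In case (1), $N_{n+1}\ge1$. In case (2), $N_k=0$ for $k\le n$ and $N_k\le2^{k-n}$ for $k>n$. The formula gives everything except the statement about holes.

The values of $\eta_x$ avoid the arc $(\Ta(x)+\frac13,\Ta(x)+\frac23)$, so $\Ta(x)\in Q$ by \eqref{e:orb}. If $x$ has period $k$, then the jump at $x$ equals $1/(3(3^k-1))$, and $3^k\Ta(x)\equiv\Ta(x)+\frac13$. For $\ta=\Ta(x)+s$ inside the jump, we get $3^k\ta\equiv\ta+\frac13+(3^k-1)s$. This angle lies in $(\ta+\frac13,\ta+\frac23)$, so $\ta\notin Q$.
\end{proof}

Let $X:\R\to\R$ be the continuous non-decreasing function with $X\circ\Ta=\mathrm{id}$. It is constant on holes and induces a map $\R/\Z\to\R/2\Z$. By (1), it is H\"older with exponent $\varkappa=\log2/\log3$. In particular, $Q$ has dimension at least $\varkappa$.

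\begin{lem}\label{l:limits}
Suppose that $x_k\to x$, $y_k\to y$, and $\eta_{x_k}(y_k)\to\al$. If $y$ is rational, then so is $\al$. If $y=x$ is irrational, then $\al$ equals $\Ta(x)+\frac13$ or $\Ta(x)+\frac23$.
\end{lem}

\begin{proof}
Pass to a subsequence along which $y_k-y$ has constant sign and, for every $i$, the sign of $2^i(y_k-y)-(x_k-x)$ stabilizes. The stable sign is monotone in $i$, hence eventually constant. We have $\lceil2^iy_k-x_k\rceil\to\lceil2^iy-x\rceil+a_i$, where $a_i=1$ if $2^iy-x\in\Z$ and the stable sign is positive, and $a_i=0$ otherwise. Thus
$$\al=y+\sum_{i\ge0}3^{-i-1}\bigl(\lceil2^iy-x\rceil-2^iy+a_i\bigr).$$
For rational $y$, the brackets form an eventually periodic sequence of rational numbers. If $y=x$ is irrational, then only $a_0$ can be nonzero.
\end{proof}

\subsection{The angle of a lake}\label{ss:angle}
Fix a lake $\Uc\subset\Fc_{\la_0}$ and a simply connected domain $\Dc$ compactly contained in $\Uc$. Set
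$$\Nc_\eps=\{f_{\la,b}\,:\,|\la|<1,\ |\la-\la_0|<\eps,\ b\in\Dc\}.$$
Choose $\eps_0<1$ so that $\Nc=\Nc_{\eps_0}$ is disjoint from $\Pc$.

Recall that $\cu_\la=\Pc_\la$ for $|\la|<1$. By Theorem~\ref{t:slices}, every $f\in\Nc$ is therefore escaping or lies in a wake. Put $x(f)=X(\ta)$ if $f$ is escaping with angle $\ta$, and $x(f)=X(H)$ if $f\in\Wc(H)$. These rules agree where both apply. By Lemma~\ref{l:open}, they define a continuous map $\Nc\to\R/2\Z$, which we lift to a continuous real function $x$. For escaping $f\in\Nc$, lift the angle to the real number $\ta(f)$ with $X(\ta(f))=x(f)$.

Consider the nested intervals $I(\eps)=x(\Nc_\eps)$.

\begin{lem}\label{l:I}
\begin{enumerate}
\item The interval $I(\eps)$ is non-degenerate.
\item If $y$ is interior to $I(\eps)$, then some escaping $f\in\Nc_\eps$ has $\ta(f)=\Ta(y)$.
\item Each rational number is outside the interior of $I(\eps)$ for small $\eps$. The intervals $I(\eps)$ shrink to a point $x_0$.
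\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $x$ is constant on $\Nc_\eps$. The angle is an open function of an escaping polynomial, so $\Nc_\eps$ lies in a single set $\Wc(H)$.

Only countably many polynomials of $\Fc_{\la_0}$ have parabolic cycles. Indeed, a cycle of given period and multiplier exists on an algebraic set of values of $b$, and escaping polynomials of $\Fc_{\la_0}$ have no parabolic cycles by the Fatou--Shishikura inequality. Choose $f_0\in\Dc$ without parabolic cycles. Its two periodic rays associated with $H$ land at repelling points. These points coincide by Lemma~\ref{l:stab}, since $f_0$ is a limit of points of $\Wc(H)$. This contradicts $f_0\in\cu_{\la_0}$.

(2) Take $f\in\Nc_\eps$ on the boundary of the set $\{x<y\}$. The function $x$ is locally constant on wakes, so $f$ is escaping. We have $\ta(f)\ge\Ta(y)$ because $x(f)=y$, and $\ta(f)\le\Ta(y)$ by continuity.

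(3) For rational $y$, the angle $\ta=\Ta(y)$ is rational by Lemma~\ref{l:limits}. So $d$ is bounded below by some $\delta>0$ at $\ta+\frac13$ and on the orbit of $\ta$. By Theorem A, no polynomial in $\Nc_{\eps_n}$ has angle $\ta$ modulo $1$ when $n$ is large. By (2), the interior of $I(\eps_n)$ misses $y+2\Z$. Applying this to finitely many $y$ at a time shows that the lengths of $I(\eps)$ tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem B]
Apply Lemma~\ref{l:I}(1) and (2) to small disks $\Dc$. We see that every point of $\Uc$ is a limit of escaping polynomials with $|\la|<1$, so it lies in an impression. Any two points of $\Uc$ lie in a common domain $\Dc$. Hence $x_0$ modulo $2$ does not depend on $\Dc$, and $A(\Uc)$ is contained in the projection of $X^{-1}(x_0)$. The latter is a point of $Q$ or the closure of a hole.
\end{proof}

\section{Proof of Theorem C}

We keep the notation of Subsection~\ref{ss:angle}. It suffices to prove that $x_0$ is irrational and $\ta_0=\Ta(x_0)$ is $\rho$-rotational. Throughout this section, we assume the contrary.

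\subsection{Clean words}

\begin{lem}\label{l:far}
There are $m\ge1$ and $\delta\in(0,1)$ such that $d(\eta_x(y))\ge2\delta$ whenever $|x-x_0|\le2^{-m}$ and $y$ is within $2^{-m}$ of $\Z\cup(x_0+\Z)$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:limits} and compactness, it is enough to check that $\ta_0+\frac23\notin\rot(\rho)$ when $x_0$ is irrational. If $\ta_0+\frac23\in\rot(\rho)$, then $\ta_0$ is irrational, and the orbit of $3\ta_0$ avoids the closed arc $[\ta_0+\frac13,\ta_0+\frac23]$. Moving the initial point of the orbit across this arc preserves the cyclic order. So $\ta_0+\frac13\in\rot(\rho)$, contrary to our assumption.
\end{proof}

By Lemma~\ref{l:I}, for each $k\ge0$ there is a unique closed dyadic interval $E_k$ of length $2^{-k}$ that contains $I(\eps)$ for all small $\eps$. The intervals $E_k$ are nested and define a binary expansion of $x_0$, with digits $e_1e_2\dots$ after the point.

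Call a binary word \emph{clean} if it contains none of the words $e_1\dots e_m$, $0^m$, $1^m$. Lemma~\ref{l:far} and \eqref{e:orb} give the following.
\begin{itemize}
\item[$(**)$] Let $|x-x_0|\le2^{-m}$ and $j\ge1$. If $d(3^i\Ta(x))<2\delta$ for $j\le i\le j+L$, then the digits number $j+1,\dots,j+L$ of any binary expansion of $x$ form a clean word.
\end{itemize}
Let $\nu(\ell)\le\infty$ be the least $\nu$ such that $e_1\dots e_\nu$ ends with a clean word of length $\ell$.

\begin{lem}\label{l:nu}
All $\nu(\ell)$ are finite, and $I(\eps_n)\subset E_{\nu(L_n-m)}$ for large $n$.
\end{lem}

\begin{proof}
Let $n$ be large, and let $y$ be interior to $I(\eps_n)$. Then $d(\Ta(y)+\frac13)\ge2\delta$ by Lemma~\ref{l:far}. By Lemma~\ref{l:I}(2), Theorem A and $(**)$, every binary expansion of $y$ contains a clean word of length $L_n$.

Take $\ell\le L_n-m$ and a finite $k\le\nu(\ell)$. The endpoints of $E_k$ have the expansions $e_1\dots e_k00\dots$ and $e_1\dots e_k11\dots$, in which clean words are shorter than $\ell+m$. So these endpoints are not interior to $I(\eps_n)$, and $I(\eps_n)\subset E_k$. If some $\nu(\ell)$ were infinite, this would hold for one $n$ and all $k$, contradicting Lemma~\ref{l:I}(1).
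\end{proof}

Note that $\nu$ is strictly increasing, and that both digits occur infinitely often in $e_1e_2\dots$. Fix $m'>m+1$ with $e_{m'}\ne e_{m+1}$. For $\ell\ge m$, let $k(\ell)$ be the least $k\ge\nu(\ell)$ with $e_{k+1}\ne e_{k+2}$.

\begin{lem}\label{l:free}
We have $k(\ell)+2\le\nu(\ell+m)$. The interval $E_{k(\ell)}$ contains no points of period at most $k(\ell)-m'$.
\end{lem}

\begin{proof}
Write $\nu=\nu(\ell)$ and $k=k(\ell)$. The digits $e_{\nu+1},\dots,e_{k+1}$ are equal, and $\nu(\ell+m)\ge\nu+m$. A clean word cannot end with $m$ equal digits, which gives the first claim.

Suppose that $E_k$ contains a point of period $i\le k-m'$. The word $e_1\dots e_k$ is not constant, so the endpoints of $E_k$ are not integers and hence not periodic. Therefore
$$e_{i+1}\dots e_k=e_1\dots e_{k-i}.$$
If $i>\nu-m$, this forces $e_{m+1}=\dots=e_{k-i}$, which contradicts the choice of $m'$.

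If $i\le\nu-m$, consider the word $w=e_{i+1}\dots e_\nu=e_1\dots e_{\nu-i}$. If $w$ has length at least $\ell$, then $\nu(\ell)\le\nu-i$, which is false. Otherwise $w$ is part of a clean word. This is also impossible, since $w$ begins with $e_1\dots e_m$.
\end{proof}

In particular, $x_0$ is not periodic. Fix $M>m$ with $3^{m-M}(3^{m'}+6)<3^{-5}\delta$, and set
$$k_s=k(sM),\qquad h_s=3^{-k_s}\qquad(s\ge1).$$
By Lemma~\ref{l:free}, $h_{s+1}\le3^{m-M}h_s$. Discard the finitely many $s$ with $k_s\le m'$. By Lemma~\ref{l:Theta}(2), the interval $X^{-1}(E_{k_s})$ has length at most $3^{m'}h_s$.

Let $s_n$ be the largest $s$ with $sM+2m\le L_n$. Note that $s_n/q_n\to1/(5M)$.

\begin{lem}\label{l:deep}
Let $n$ be large, $s<s_n$, and $f\in\Nc_{\eps_n}$. Then $x(f)\in E_{k_s+2}$. If $f$ is escaping, then its potential is less than $h_s$.
\end{lem}

\begin{proof}
The first claim holds for all $s\le s_n$ by Lemmas \ref{l:nu} and \ref{l:free}. Let $f$ be escaping, with angle $\ta$ and potential $t$, and put $h=h_{s_n}$. Then $|\ta-\ta_0|\le3^{m'}h$, so $d(\ta+\frac13)\ge\delta$ for large $n$. Take $j$ from Theorem A.

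Suppose that $t>3^{m'}h/\delta$. Then $3^i|\ta-\ta_0|<\delta$ for $i\le j+L_n$. By $(**)$ applied to $x_0$, we get $\nu(L_n)\le j+L_n$. On the other hand, $3^{j+L_n}\le1/t<1/h$, so $j+L_n<k_{s_n}<\nu(L_n)$. This contradiction shows that $t\le3^{m'}h/\delta<h_s$.
\end{proof}

\subsection{Crosscuts}
We work in the upper half-plane with coordinate $w=\ta+it$. Fix $s$, and write $k=k_s$, $h=h_s$. Let $E^-$ and $E^+$ be the first and the last eighth of $E_k$. Choose $\xi^-\in E^-$, $\xi^+\in E^+$ and $\tau\in[1,2]$ independently and uniformly at random. Let $\gamma$ be the boundary, in the open half-plane, of the trapezoid
$$\{\,0<t<\tau h,\quad \Ta(\xi^-)-\tau t<\ta<\Ta(\xi^+)+\tau t\,\}.$$

Since $e_{k+1}\ne e_{k+2}$, the interval $E_{k+2}\ni x_0$ is one of the two middle quarters of $E_k$. By Lemma~\ref{l:Theta}(1), $|\Ta(\xi^\pm)-\ta_0|\ge3^{-5}h$. Hence $\gamma$ lies in the half-annulus
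$$A_s=\{\,3^{-5}h_s\le|w-\ta_0|\le(3^{m'}+6)h_s\,\}.$$
These half-annuli are pairwise disjoint by the choice of $M$.

The next lemma says that the curves $\gamma$ form a family of definite modulus. It is an instance of the classical link between capacity and extremal length.

\begin{lem}\label{l:mod}
There is $C$, independent of $s$, such that every Borel function $\mu\ge0$ satisfies
$$\mathbb E\int_\gamma\mu\,|dw|\le C\Bigl(\iint_{A_s}\mu^2\Bigr)^{1/2}.$$
\end{lem}

\begin{proof}
We may assume that $\mu$ vanishes outside $A_s$. The top side of $\gamma$ contributes at most $h^{-1}\iint\mu$, and $A_s$ has area $O(h^2)$.

Now consider a lateral side. The function $X$ is $\varkappa$-H\"older, and $E^\pm$ has length $h^\varkappa/8$. So $\Ta(\xi^\pm)$ falls in a given interval of length $t$ with probability $O((t/h)^\varkappa)$. Therefore the random variable $\Ta(\xi^\pm)\pm\tau t$ has a density $p_t(\ta)=O(t^{-1}(t/h)^\varkappa)$. As $\int p_t\,d\ta=1$, we obtain
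$$\int_0^{2h}\!\!\int p_t(\ta)^2\,d\ta\,dt=O(1).$$
The side contributes at most $\sqrt5\int_0^{2h}\!\int\mu\,p_t\,d\ta\,dt$. In both cases the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Lifting crosscuts to the $\la$-plane}
Fix $b\in\Dc$, and consider the polynomials $f_{\la,b}$ with $\la$ in
$$\Delta=\{|\la|<1,\ |\la-\la_0|<\eps_0\}.$$
On the open set $\Delta'\subset\Delta$ of escaping parameters, $W(\la)=\ta+it$ is antiholomorphic. It is not constant on any component of $\Delta'$. Indeed, such a component would be closed in $\Delta$, hence equal to $\Delta$, whereas the potential tends to $0$ as $\la\to\la_0$. So $W$ has at most countably many critical values. Almost surely, $\gamma$ avoids them and $\xi^\pm$ are not periodic; we consider only such $\gamma$.

Say that $\la\in\Delta'$ is \emph{inside} $\gamma$ if $W(\la)$ is in the trapezoid, and \emph{outside} $\gamma$ if $W(\la)$ is not in its closure. Say that $\la\in\Delta\sm\Delta'$ is inside if $\xi^-<x(f_{\la,b})<\xi^+$, and outside otherwise.

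Both conditions are open. Indeed, a non-escaping parameter has a neighborhood in one set $\Wc(H)$. The potential is small there, and the closure of $H$ contains neither of the points $\Ta(\xi^\pm)$. This is where we use, in an essential way, that $\Nc$ misses $\Pc$. It follows that $\Gamma=W^{-1}(\gamma)$ is closed in $\Delta$ and separates inside from outside.

Set $\la^\circ=(1-\eps_0/2)\la_0$. Either $f_{\la^\circ,b}$ has positive potential, or $x(f_{\la^\circ,b})$ is periodic and so differs from $x_0$. Hence there is $s^\circ$, independent of $n$, such that $\la^\circ$ is outside all curves $\gamma$ with $s\ge s^\circ$. By Lemma~\ref{l:deep}, the point $(1-\eps_n/2)\la_0$ is inside all curves with $s<s_n$.

Let $s^\circ\le s<s_n$. Then $\Gamma$ meets the radial segment between these two points at some $\la'$. The map $W$ is a local homeomorphism from $\Gamma$ to the open arc $\gamma$. So the component $\Gamma'\ni\la'$ of $\Gamma$ is an open arc on which $W$ is injective. Being closed in $\Delta$, it leaves the disk of radius $|\la'-\la_0|/2$ around $\la'$.

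Put $\mu_0(\la)=1/|\la-\la_0|$ if $|\la-\la_0|\ge\eps_n/4$, and $\mu_0(\la)=0$ otherwise. We have just shown that $\int_{\Gamma'}\mu_0\,|d\la|\ge\frac13$. As in the proof of Poletskii's inequality for moduli, push $\mu_0$ forward: for $w$ not a critical value, set
$$\mu(w)^2=\sum_{W(\la)=w}\frac{\mu_0(\la)^2}{|\bar\partial W(\la)|^2}.$$
Then $\int_\gamma\mu\,|dw|\ge\frac13$ almost surely. By Lemma~\ref{l:mod}, $\iint_{A_s}\mu^2\ge1/(9C^2)$. Summing over $s$ and changing variables, we obtain
$$\frac{s_n-s^\circ}{9C^2}\le\iint\mu^2=\iint_{\Delta'}\mu_0^2\le\pi\log\frac{4}{\eps_n}=\pi\log(4q_n^6).$$
The left side grows linearly in $q_n$, so this fails for large $n$. The contradiction proves Theorem C and completes the proof of the Main Theorem.\qed

\section{The remaining case}\label{s:rest}

If $\ta_0$ is $\rho$-rotational, then Lemma~\ref{l:far} fails, and our argument produces no crosscuts. We do not know how to exclude such lakes. They are the combinatorial counterparts of the polynomials with both critical points on the boundary of the Siegel disk. A priori bounds for these polynomials and their limits were recently obtained by Dudko, Luo and Zhang \cite{dlz}, and may be what is needed here.

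For most multipliers in the sense of Baire, no lakes remain at all. This is an easy consequence of the equality $\cu_\la=\Pc_\la$ for rotation numbers of bounded type \cite{yz}.

\begin{prop}
The set of $\la$ on the unit circle for which $\Fc_\la$ contains a lake is meager.
\end{prop}

\begin{proof}
Take $b$ with rational coordinates and an arc $A$ of the unit circle, with rational angles as endpoints, such that $f_{\la,b}\notin\Pc$ for all $\la\in A$. Let $E$ be the set of $\la\in A\sm\{1\}$ with $f_{\la,b}\in\cu_\la$. Lakes are open, so the countably many sets $E$ cover all multipliers $\la\ne1$ in question.

If $\la\in A$ has bounded type, then $f_{\la,b}\notin\cu_\la$. So $f_{\la,b}$ is escaping or has two rays landing at a repelling periodic point. Both properties persist under perturbation, and hence $\la\notin\overline E$. Since such $\la$ are dense, $E$ is nowhere dense.
\end{proof}

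\end{document}
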